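# A Solution of Symmetric Vertex Models of Any Valency on Planar Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the symmetric vertex models on $q$-valent planar random graphs for every $q$ and all vertex weights. The solution is a Riemann–Hilbert problem for two volume preserving maps in three variables. We prove that this problem has a unique formal solution and that the resolvent of the model is its leading coefficient. The result extends to mixed valencies, and to edges with any number of states when a vertex weight depends on the sum of the incident states.

As a consequence, the partition function on graphs with $n$ vertices can be computed in a number of operations polynomial in both $n$ and $q$. The known mapping onto the Ising model reaches only a four parameter family of the $q+1$ weights.

The gluing map in the solution is a quantum corrected version of the Calabi–Yau transition function that Ferrari associated with the same matrix integrals.

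## 1 Introduction

Summing a statistical model over planar graphs couples it to two dimensional quantum gravity, and the sum is generated by the large $N$ limit of a matrix integral [1]. In a bond vertex model each edge is empty or occupied. The model is called symmetric if the weight $b_j$ of a vertex depends only on its number $j$ of occupied edges. On $q$-valent graphs the action is

$$S=\frac12{\rm Tr}(X^2+Y^2)-\frac{\lambda}{q}\sum_{j=0}^q b_j\,[\xi^j]\,{\rm Tr}(X+\xi Y)^q, \tag{1}$$

where $[\xi^j]$ extracts a coefficient. The potential contains every word of length $q$ in $X$ and $Y$, which obstructs the usual reduction to eigenvalues.

Johnston [2] solved the case $q=3$ by rotating it onto the Ising model in a field [3], following Wu's treatment of the honeycomb lattice [4]. It is also asserted in [2] that this method handles generic weights at any valency. As we explain in Section 5, it requires $q-3$ conditions on the weights.

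Other exact results concern low valencies or special weights. They include the $ABAB$ model [5], the six-vertex model [6] and Eulerian orientations [7]. Loop equations have recently been closed case by case for further cubic and quartic potentials [8]. The closest work to ours is that of Ferrari [9], who attached a Calabi–Yau threefold to each model considered here and conjectured that a deformation of it encodes the planar limit. He carried this out for special potentials. We know of no earlier solution for general weights at arbitrary valency.

In this paper we give one. It is a closed system of functional equations in three variables, and the number of variables does not grow with $q$. The derivation holds order by order in $\lambda$. It uses no ansatz for the analytic structure and no string duality.

We begin by defining the models and stating the solution. We then derive a Lax equation from Ward identities, integrate it, and prove uniqueness. After that we compare with known solutions and describe the connection with Calabi–Yau geometry.

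## 2 The Symmetric Vertex Model on $q$-valent random graphs

Fix $d\ge0$. Each half-edge carries a state in $\{0,\dots,d\}$, and the two states on an edge add up to $d$. A vertex of valency $m$, with $1\le m\le q$, whose half-edge states add up to $k$ has an arbitrary weight $a_{m,k}$. The partition function is

$$Z_n=\sum_{\rm graphs}t^{\rm faces}\sum_{\rm states}\ \prod_{\rm vertices}a_{m,k}. \tag{2}$$

The first sum is over connected graphs embedded in the sphere, with $n$ vertices and one marked directed edge. Loops and multiple edges are allowed.

For $d=1$ this is an arrow model in which $k$ is the indegree. It contains equ.(1), by the change of basis $X=(X_0+X_1)/\sqrt2$, $Y=(X_0-X_1)/(i\sqrt2)$. The weights are related by the identity of commuting polynomials

$$\sum_j\binom qj b_jX^{q-j}Y^j=\sum_k\binom qk a_{q,k}X_0^{q-k}X_1^k .$$

Larger $d$ includes bounded integer flows, with weights depending on the divergence at each vertex.

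Take $N\times N$ matrices $X_0,\dots,X_d$, put $M(\xi)=\sum_kX_k\xi^k$, and define

$$S=\mathop{\rm Res}_{\xi=0}{\rm Tr}\,E(\xi,M(\xi)),\qquad E(\xi,z)=\frac{z^2}{2\xi^{d+1}}-\lambda\sum_{m,k}\frac{a_{m,k}\,z^m}{m\,\xi^{k+1}}. \tag{3}$$

The quadratic part is $\frac12\sum_k{\rm Tr}X_kX_{d-k}$. Averages are taken with weight $e^{-S/\hbar}$, where $\hbar=t/N$, and are defined by their Feynman expansions. We write $\tau(U)=\lim_{N\to\infty}\hbar\langle{\rm Tr}\,U\rangle$. The resolvent

$$W(\zeta,z)=\tau\Big(\frac1{z-M(\zeta)}\Big)=\frac tz+\cdots$$

determines the partition function, because inserting ${\rm Tr}X_kX_{d-k}$ marks a directed edge:

$$[\zeta^dz^{-3}]\,W=(d+1)t^2+\sum_{n\ge1}\lambda^nZ_n. \tag{4}$$

Functions of three variables $(\eta,x,w)$ will be Laurent series in $1/w$ whose coefficients are Laurent series in $1/x$. Their coefficients in turn are Laurent polynomials in $\eta$ at each order in $\lambda$. Such a series is *small* if it contains only strictly negative powers of both $x$ and $w$. A map

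$$\Psi(\eta,x,w)=(\eta+\psi^1,\ x+\psi^2,\ w+\psi^3)$$

is *regular* if the $\psi^i$ are small and contain no negative powers of $\eta$. Compositions are defined by expansion in $1/w$, and regular maps form a group.

For a series $\omega(\zeta,z)$ define the gluing map

$$T_\omega(\zeta,z,p)=\Big(\frac1\zeta,\ \frac z{\zeta^d},\ -\zeta^{d+2}\big[p-E_z(\zeta,z)\big]-(d+2)\zeta^{d+1}\omega(\zeta,z)\Big), \tag{5}$$

where $E_z=\partial E/\partial z$. The vertex weights enter the solution only through this term.

> **Theorem.** There is exactly one pair of regular maps $\Psi,\Phi$ such that, on writing $\psi^1=-\omega(\eta,x)/w+O(w^{-2})$, one has $\omega=t/x+O(x^{-2})$ and
> $$\Phi\circ T_\omega\circ\Psi\ \ \text{contains no negative powers of }x. \tag{6}$$
> For this pair $\omega=W$, and both maps have unit Jacobian. Equ.(6) yields $Z_n$ after a number of additions and multiplications polynomial in $n$, $q$ and $d$.

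The next two sections give the proof.

## 3 Ward identities and a Lax equation

We first introduce a field conjugate to $M$, as in the chiral field description of these models [10]. Attach matrix sources $B_j$ to points $\eta_j\neq0$ and set

$$\mathcal M(\xi)=M(\xi)+\sum_j\frac{B_j}{\xi-\eta_j},\qquad S_s=\Big(\mathop{\rm Res}_{\xi=0}+s\sum_j\mathop{\rm Res}_{\xi=\eta_j}\Big){\rm Tr}\,E(\xi,\mathcal M(\xi)). \tag{7}$$

The bracket equals $(1-s){\rm Res}_0-s\,{\rm Res}_\infty$. Hence $S_s$ is a Laurent polynomial in the $\eta_j$, and $S_1$ is a polynomial in them. At $B=0$ we have $S_s=S$.

Put $P(\eta_j)_{ab}=-\hbar\,\partial/\partial(B_j)_{ba}$. To evaluate a correlator containing $P$'s, we let them act on $e^{-S_s/\hbar}$, set $B=0$, and integrate over the $X_k$.

In the Feynman rules this adds a double line propagator from $P$ to $B$, and single trace vertices containing $B$. Every $B$ must be joined to a $P$, so there are finitely many diagrams at each order in $\lambda$ and the usual genus count applies. Thus $\tau$ is defined on all words in the $M(\zeta_i)$ and $P(\eta_j)$, and products of traces factorise at large $N$.

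These correlators are Laurent polynomials in the positions at each order, so we may differentiate them and merge points. Words without $P$ do not depend on $s$. Transposing all the matrices shows that $\tau$ is unchanged when a word is reversed.

**The Ward identity.** Take a further point $\eta_0$ with $B_0=0$, and write $Df(\xi)=(f(\xi)-f(\eta_0))/(\xi-\eta_0)$. For a constant matrix $\Lambda$, the variation $\delta\mathcal M=[\Lambda,\mathcal M]/(\xi-\eta_0)$ leaves ${\rm Tr}\,E(\xi,\mathcal M)$ unchanged. By partial fractions it amounts to

$$\delta M=[\Lambda,DM],\qquad \delta B_j=\frac{[\Lambda,B_j]}{\eta_j-\eta_0},\qquad \delta B_0=[\Lambda,M(\eta_0)]-\sum_j\delta B_j .$$

The variation of the $X_k$ is strictly triangular, so it has no Jacobian. Integrating by parts against a polynomial $F_1(M)$ gives

$$\int dM\,\Big(\hbar\,\delta F_1+F_1{\rm Tr}\,\Lambda[M(\eta_0),P(\eta_0)]+F_1\sum_j{\rm Tr}\,B_j[DP(\eta_j),\Lambda]\Big)e^{-S_s/\hbar}=0 .$$

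Now apply any polynomial in the $P(\eta_j)$ and set $B=0$. A derivative which hits the explicit $B_j$ produces $\hbar[\Lambda,DP(\eta_j)]$. So for any polynomial $F(M,P)$,

$$\langle F\,{\rm Tr}\,\Lambda[M(\eta_0),P(\eta_0)]\rangle+\hbar\langle\delta F\rangle=0,$$

where $\delta O=[\Lambda,DO]$ for both $O=M$ and $O=P$. Take $F=U_{ab}$ for a word $U=O_1\cdots O_l$, take $\Lambda$ to be the matrix unit $e_{ab}$, and sum over $a,b$. At large $N$ we find

$$\tau\big([M(\eta_0),P(\eta_0)]\,U\big)=\sum_i\Big(\tau(U_{<i}\,DO_i)\,\tau(U_{>i})-\tau(U_{<i})\,\tau(DO_i\,U_{>i})\Big). \tag{8}$$

**A volume preserving map.** Define

$$R=\frac1{z-M(\zeta)},\qquad Q=\frac1{w-P(\eta)},\qquad L=\frac{M(\eta)-M(\zeta)}{\eta-\zeta},$$

$$h=\tau(RQ),\qquad y=\tau(RLQ),\qquad K=\eta-\zeta-h .$$

The equations

$$K=0,\qquad x=z+y \tag{9}$$

determine $\zeta$ and $z$ uniquely by iteration as functions of $(\eta,x,w)$. Both $\zeta-\eta$ and $z-x$ are small, and

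$$\zeta=\eta-W(\eta,x)/w+O(w^{-2}). \tag{10}$$

Let $\{\cdot,\cdot,\cdot\}$ denote the Jacobian with respect to $(\eta,x,w)$. We claim that there is a function $p$ with $p-w$ small and $\{\zeta,z,p\}=1$. In the coordinates $(\zeta,z,w)$ this equation reads

$$\partial_wp=\frac{\partial(\eta,x)}{\partial(\zeta,z)} .$$

The right side is $1$ plus a small series. Its $1/w$ coefficient is $\partial_\zeta\tau(R)+\partial_z\tau(RM'(\zeta))$, which vanishes by cyclicity. We can therefore integrate term by term.

This defines a map $\Psi_s=(\zeta,z,p)$ with unit Jacobian. The map $\Psi_1$ is regular, because $S_1$ is polynomial in $\eta$.

The operator $\{\zeta,z,\cdot\}$ equals $\partial_w$ plus terms which raise the power of $1/w$ by at least two. Looking at the leading term of $f$, we get

$$f=O(1/w)\ \text{ and }\ \{\zeta,z,f\}=0\quad\Longrightarrow\quad f=0. \tag{11}$$

**Closing the equations.** Take two solutions $(\zeta_1,z_1)$ and $(\zeta_2,z_2)$ of $K=0$ with the same $\eta$ and $w$. Let $O$ be either $1$ or $L$, so that $u=\tau(ROQ)$ is either $h$ or $y$. From now on subscripts $1,2$ label the two points. We shall compute

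$$A=\tau(R_1O_1QR_2Q).$$

Apply equ.(8) with $\eta_0=\eta$ and $U=QR_1O_1QR_2Q$. On the left use $Q[M,P]Q=[M,Q]$, together with

$$RM(\eta)=zR-1+(\eta-\zeta)RL$$

and its reverse. The left side becomes

$$(z_2-z_1)A+\partial_wu_1+\tau(O_1QR_2Q)+(\eta-\zeta_2)A_2-(\eta-\zeta_1)A_1,$$

where $A_1=\tau(L_1R_1O_1QR_2Q)$ and $A_2=\tau(R_1O_1QR_2L_2Q)$. Partial derivatives of $u$ and $K$ refer to the four variables $\zeta,z,\eta,w$.

On the right the contributions of the first and last $Q$ cancel by cyclicity. With $\dot O=\partial_\eta O$, the other four factors contribute

$$\begin{aligned}
R_1:&\quad y_1A-h_1A_1,\\
O_1:&\quad \tau(R_1\dot O_1Q)\,\partial_wK_2-h_1\,\tau(\dot O_1QR_2Q),\\
Q:&\quad \tau(R_1O_1QP'Q)\,\partial_wK_2+\partial_wu_1\,(1-\partial_\eta K_2),\\
R_2:&\quad h_2A_2-y_2A .
\end{aligned}$$

Since $h_i=\eta-\zeta_i$, the new correlators $A_1$ and $A_2$ drop out. We are left with

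$$(x_2-x_1)A=\partial_\eta u_1\,\partial_wK_2-\partial_wu_1\,\partial_\eta K_2-\tau(O^\sharp QR_2Q),$$

where $O^\sharp=O_1+(\eta-\zeta_1)\dot O_1$. In the two cases $O^\sharp$ is $1$ or $M'(\eta)$, so it does not depend on the first point. We can thus evaluate the last term by letting the two points coincide. The result is

$$(x_2-x_1)A=-\partial_\zeta K_2\;\Delta_2(u_2-u_1),\qquad \Delta=\frac{\partial_wK\,\partial_\eta-\partial_\eta K\,\partial_w}{\partial_\zeta K}. \tag{12}$$

This plays the role of the reduction of mixed traces in the ordinary two-matrix model [11].

The vector field $\Delta$ annihilates $\zeta$, $z$ and $K$, so it is tangent to $K=0$. Using $(\eta,z,w)$ as coordinates there, it equals $\zeta_\eta\partial_w-\zeta_w\partial_\eta$. Hence

$$\frac{\partial z}{\partial x}\,\Delta=\{\zeta,z,\cdot\}. \tag{13}$$

**The flow in $s$.** With one source $B$ at $\eta$, equ.(7) gives

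$$\partial_sS_s=[z_2^{-1}]\mathop{\rm Res}_{\zeta_2=\eta}E_z(\zeta_2,z_2)\sum_{k\ge1}\frac{{\rm Tr}(R_2B)^k}{k\,(\zeta_2-\eta)^k}.$$

To find $\partial_su_1$ we insert $-\partial_sS_s/\hbar$ and contract all $k$ of its $B$'s with $P$'s in $Q$. Each contraction gives $-\hbar$. The $k$ planar gluings each produce ${\rm Tr}(R_1O_1QR_2Q)\,({\rm Tr}R_2Q)^{k-1}$. The other gluings produce fewer traces and vanish at large $N$. Therefore

$$\partial_su_1=-[z_2^{-1}]\mathop{\rm Res}_{\zeta_2=\eta}E_zA\sum_{k\ge1}\frac{h_2^{k-1}}{(\eta-\zeta_2)^k}=-[z_2^{-1}]\,\frac{E_z(\zeta_2,z_2)\,A}{\partial_\zeta K_2}\bigg|_{K_2=0}, \tag{14}$$

where the second step is Lagrange's inversion formula.

Let $f_+$ be the part of $f$ which is polynomial in $x$. Define two vector fields in the coordinates $(\eta,x,w)$,

$$\Xi=E_z(\zeta,z)\,\{\zeta,z,\cdot\},\qquad V=\Xi_+ ,$$

with the projection applied to each component.

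Insert equ.(12) into equ.(14) and change the residue variable from $z_2$ to $x_2$. We may divide by $x_2-x_1$ among Laurent series in $1/x_2$, and then $[x_2^{-1}]\,f(x_2)/(x_2-x_1)=f(x_1)_+$. With equ.(13) we obtain, on $K=0$,

$$\nabla u=(\Xi u)_+,\qquad \nabla=\partial_s+V^\eta\partial_\eta+V^w\partial_w\quad(\zeta,z\ \text{fixed}).$$

On this locus $h=\eta-\zeta$ and $y=x-z$, while $\Xi$ annihilates $\zeta$ and $z$. So $\nabla h=V^\eta$ and $\nabla y=V^x$, that is, $\nabla K=0$ and $\nabla x=V^x$.

Thus $\nabla$ is tangent to $K=0$, and in the coordinates $(s,\eta,x,w)$ it equals $\partial_s+V$. This proves the first two of the Lax equations

$$(\partial_s+V)\,\zeta=0,\qquad(\partial_s+V)\,z=0,\qquad(\partial_s+V)\,p=E_z(\zeta,z). \tag{15}$$

For the third, note that $\Xi$ is divergence free. So is $V$, since the projection commutes with derivatives. Applying $\nabla$ to $\{\zeta,z,p\}=1$ then gives $\{\zeta,z,\nabla p\}=0$. Also

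$$V=E_z(\eta,x)\,\partial_w+O(1/w), \tag{16}$$

so $\nabla p-E_z(\zeta,z)=O(1/w)$, and equ.(11) applies.

Volume preserving Lax equations and Riemann–Hilbert problems of this general kind are known from deformations of self-dual gravity [12].

## 4 Solution of the vertex model

**The second patch.** The map $\Psi_1$ is regular at $\eta=0$. We now show that $\Psi_0$ comes from a map which is regular at $\eta=\infty$. Set $s=0$, and shift the integration variables by

$$M(\xi)=M^\circ(\xi)+\ell(\xi)B,\qquad \ell(\xi)=\sum_{k=0}^d\frac{\xi^k}{\eta^{k+1}} .$$

With $B=-\eta^{d+2}\hat B$ this gives $\mathcal M=M^\circ+\hat B\,\xi^{d+1}/(1-\xi/\eta)$. So $S_0$, as a function of $M^\circ$ and $\hat B$, is polynomial in $1/\eta$. Introduce

$$\hat\zeta=\frac1\zeta,\quad\hat z=\frac z{\zeta^d},\quad\hat\eta=\frac1\eta,\quad\hat w=-\eta^{d+2}w,\quad \hat M(\hat\zeta)=\frac{M^\circ(\zeta)}{\zeta^d}.$$

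Let $\hat P$ be conjugate to $\hat B$ at fixed $M^\circ$. The correlators $\hat h,\hat y$ built from $\hat M,\hat P$ are polynomial in $\hat\zeta$ and $\hat\eta$ at each order. The construction beginning at equ.(9) therefore gives a regular map $\hat\Psi$ with unit Jacobian.

To compare $\hat\Psi$ with $\Psi_0$, let $h^\circ,y^\circ$ be defined like $h,y$, but with $M^\circ$ in place of $M$ and with $B$-derivatives taken at fixed $M^\circ$. The shift adds a direct contraction $-\hbar\,\ell(\xi)$ between $M(\xi)$ and $P$. Summing over parallel contractions gives

$$h=\frac{h^\circ}{1+\ell(\zeta)h^\circ},\qquad y=\frac{y^\circ}{1+\ell(\zeta)h^\circ}-\frac{\ell(\eta)-\ell(\zeta)}{\eta-\zeta}\,h\,\tau(Q),$$

where the last term comes from contracting $L$. The definitions of the hatted variables give

$$\hat h=-\frac{\zeta^d}{\eta^{d+2}}\,h^\circ,\qquad \eta^d\hat y=\Big(\frac\zeta\eta\Big)^{d+1}y^\circ-\Big(\ell(\zeta)-\frac1\eta\Big)\big(zh^\circ-\tau(Q)\big).$$

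On $K=0$ we have $h^\circ=(\eta-\zeta)(\eta/\zeta)^{d+1}$, and so $(\ell(\zeta)-1/\eta)\,h^\circ=(\eta/\zeta)^d-1$. Substituting,

$$\hat h=\hat\eta-\hat\zeta,\qquad \eta^d(\hat z+\hat y)=x+\frac d\eta\,\tau(Q).$$

The hatted form of equ.(9) is thus satisfied at the point

$$G_0(\eta,x,w)=\Big(\frac1\eta,\ \frac{x+d\,\tau(Q)/\eta}{\eta^d},\ -\eta^{d+2}w\Big).$$

Since $\tau(Q)$ depends only on $\eta$ and $w$, the map $G_0$ has unit Jacobian and no negative powers of $x$.

Let $T^{(s)}$ be $T_W$ with $E$ replaced by $sE$. We have just shown that the first two components of $\hat\Psi\circ G_0$ and $T^{(0)}\circ\Psi_0$ agree. Both maps have unit Jacobian. Both third components are $-\eta^{d+2}w+O(1/w)$, by equ.(10); this is the reason for the last term in equ.(5). Equ.(11), applied to their difference, gives

$$\hat\Psi\circ G_0=T^{(0)}\circ\Psi_0. \tag{17}$$

**Existence.** Put $\Phi=\hat\Psi^{-1}$ and $G_s=\Phi\circ T^{(s)}\circ\Psi_s$, which agrees with equ.(17) at $s=0$. The components of $G_s$ are $s$-independent functions of $\zeta$, $z$ and $p-sE_z(\zeta,z)$. By equ.(15),

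$$\partial_sG_s=-VG_s .$$

The field $V$ is polynomial in $x$ at each order in $1/w$, and by equ.(16) it raises the power of $1/w$. Induction on that power shows that $G_s$, like $G_0$, contains no negative powers of $x$. At $s=1$ this is equ.(6), with $\Psi=\Psi_1$ and $\omega=W$.

**Uniqueness.** Give $\lambda$ degree $q$, give $x$ and $w$ degree $-1$, and give $\eta$ degree $0$. Define the *order* of a term in a map to be its degree after the three components have been divided by $\eta$, $x$ and $w$ respectively. The order zero part of $T_\omega$ is

$$\Gamma(\eta,x,w)=(1/\eta,\ x/\eta^d,\ \eta c),\qquad c=x-\eta^{d+1}w .$$

The remaining terms of $T_\omega$ have positive order, as do $\psi=\Psi-{\rm id}$ and $\phi=\Phi-{\rm id}$. The order $r$ part of $\Phi\circ T_\omega\circ\Psi$ is therefore

$$\Gamma'\psi_r+\phi_r\circ\Gamma+(\text{a term independent of }w)+(\text{terms fixed by lower orders}), \tag{18}$$

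where $\Gamma'$ is the Jacobian matrix:

$$\Gamma'\psi=\Big(-\frac{\psi^1}{\eta^2},\ \ \frac{\psi^2}{\eta^d}-\frac{d\,x\,\psi^1}{\eta^{d+1}},\ \ \eta\psi^2-\eta^{d+2}\psi^3+\big(x-(d+2)\eta^{d+1}w\big)\psi^1\Big).$$

Define moments $\langle f\rangle_{ij}=[x^{-1}w^{-1}]\,(f\,w^ic^j)$ for $i,j\ge0$. They determine $f$ if $f$ is small. They vanish if $f$ is independent of $w$ or has no negative powers of $x$.

We have $w\circ\Gamma=\eta c$ and $c\circ\Gamma=\eta w$, and at fixed $\eta$ the linear map $\Gamma$ has determinant $-\eta^2$. Changing variables in the residue gives

$$\langle f\circ\Gamma\rangle_{ij}=-\eta^{-2-i-j}\,\langle f\rangle_{ji}^*,$$

where the star means $\eta\to1/\eta$. By equ.(6), all the moments of the expression (18) vanish. The first component fixes

$$\langle\psi^1_r\rangle_{ij}+\eta^{-i-j}\langle\phi^1_r\rangle^*_{ji}. \tag{19}$$

Once $\psi^1_r$ is known, the other two components fix

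$$\begin{gathered}\langle\psi^2_r-\eta^{d+1}\psi^3_r\rangle_{ij}-\eta^{-3-i-j}\langle\phi^3_r\rangle^*_{ji},\\ \langle\psi^3_r\rangle_{ij}-\eta^{-3-i-j}\langle\phi^2_r-\eta^{d+1}\phi^3_r\rangle^*_{ji}.\end{gathered} \tag{20}$$

In each expression the first term contains only non-negative powers of $\eta$ and the second only negative powers, so both can be read off. The one exception is equ.(19) with $i=j=0$, where $\langle\psi^1\rangle_{00}=-t$ is prescribed. This determines $\psi_r$ and $\phi_r$, and uniqueness follows by induction on $r$.

**Counting operations.** The same recursion computes the solution. By equ.(4), $Z_n$ appears at order $r=qn+4$.

After division by $\eta,x,w$, our series contain no negative degrees and no positive powers of $w$. We may thus discard every term whose degree, power of $\lambda$ or power of $1/w$ exceeds $r$. At most $(r+1)^3$ monomials in $\lambda,x,w$ remain.

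The recursion is also homogeneous when $\eta,x,w,a_{m,k}$ are given charges $1,\ d/2,\ -1-d/2,\ k-md/2$, the arguments of $\Phi$ having the opposite charges. So the powers of $\eta$ which occur are $O((d+1)qr)$.

Each of the $r$ steps needs polynomially many products of these truncated series. The only inverses needed are geometric series, so there is no division. This completes the proof of the theorem.

For integer $t$ and integer weights, $Z_n$ has polynomially many digits, since the number of planar graphs in equ.(2) grows only exponentially. Running the recursion modulo an integer larger than $2|Z_n|$ then gives polynomial time in the ordinary sense.

## 5 Comparison with the one-matrix and Ising solutions

For $d=0$ we have $E=U(z)/\xi$, the one-matrix model with potential $U$. The two maps are $\Psi=(\eta-W(x)/w,\,x,\,w)$ and $\Phi=\Psi^{-1}$. They give

$$\Phi\circ T_W\circ\Psi=\Big(\frac{U'-\eta w}{\hat w},\ x,\ \hat w\Big),\qquad \hat w=\eta\,(U'-\eta w)-\frac{W(U'-W)}{w}.$$

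So equ.(6) says that $W(U'-W)$ is a polynomial. This is the standard loop equation, and the theorem extends it to the whole class (3).

For $d=1$ and $\lambda=0$ the resolvent obeys $2\zeta W^2-zW+t=0$. Here $\Phi=\Psi^{-1}$ sends $(\zeta,z,p)$ to $(\zeta+W/p,\ z+W^2/p,\ p)$. Direct substitution gives

$$\Phi\circ T_W\circ\Psi=\Big(\frac c{\hat w},\ \eta w+\frac{c^2}{\hat w},\ \hat w\Big),\qquad\hat w=\eta c-\frac tw, \tag{21}$$

which has no negative powers of $x$ when expanded in $1/w$.

We can also check the first correction for the trivalent model of [2]. Put $v=\sum_ka_{3,k}\eta^{-k-1}$. The lowest inhomogeneous term in the first component of (18) which is linear in $\lambda$ and has a negative power of $x$ is $2\lambda t^2\eta^3v/(xc^2)$. Equ.(19) then gives

$$\langle\psi^1\rangle_{10}=2\lambda t^2a_{3,0},\qquad\langle\psi^1\rangle_{01}=-2\lambda t^2(a_{3,0}\eta^2+a_{3,1}\eta+a_{3,2}).$$

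Since $x=c+\eta^2w$, we get $\tau(M(\eta))=2\lambda t^2(a_{3,2}+a_{3,1}\eta)+O(\lambda^2)$. This is the tadpole graph with its two loop orientations.

We turn to the Ising mapping of [2]. The Ising potential is a sum of two $q$th powers. Any linear change of the two matrices therefore gives weights of the form

$$b_j=\alpha_1^{q-j}\beta_1^j+\alpha_2^{q-j}\beta_2^j .$$

These have four parameters, and the $3\times(q-1)$ matrix $(b_{i+j})$ has rank at most two. This is no restriction for $q=3$, but it imposes $q-3$ conditions at higher valency.

The restriction affects the critical behaviour. The ice model $a_{4,k}=\delta_{k,2}$ is symmetric, with $b=(\frac32,0,\frac12,0,\frac32)$, and its matrix has rank three. Bousquet-Mélou and Elvey Price [7] proved that at $t=1$ it has

$$Z_n\sim{\rm const}\cdot\frac{(4\sqrt3\,\pi)^n}{(n\log n)^2}.$$

The Ising model has power corrections $n^{-5/2}$ or $n^{-7/3}$ instead [3]. Symmetric models of higher valency thus need not be Ising-like. Equ.(6) holds for all of them.

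## 6 Connections with Calabi–Yau geometry

Without its last term, equ.(5) is, up to conventions, Ferrari's transition function [9] for a deformation of ${\cal O}(d)\oplus{\cal O}(-d-2)$ over the sphere. In his approach one finds a blow-down map for each potential and then deforms the resulting singular variety. Equ.(6) needs no such map, because the correction enters the gluing directly through $\Psi$, $\Phi$ and $W$.

Our construction was guided by twisted holography [13]. There a large $N$ chiral theory of two matrices is dual to the deformed conifold, and determinants are dual to holomorphic curves [14]. In that picture one expects $K=0$ to be the condition for the curves of $\det(z-M(\zeta))$ and $\det(w-P(\eta))$ to meet. This interpretation plays no part in the proof. The conifold itself is visible in equ.(21), where the four functions $w,\ \eta w,\ c,\ \hat w$ satisfy $(\eta w)\,c-w\hat w=t$.

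## 7 Discussion

We have shown that the planar limit of every symmetric vertex model is characterised by the single condition (6). The essential step was equ.(12). On the locus $K=0$ it expresses the correlators with four resolvents through those with two, whatever the potential. The valency and the weights then enter only through $E_z$.

On an individual planar graph, computing the partition function of a symmetric bond model is #P-hard outside an explicit list of families [15]. The sum over all planar graphs can nevertheless be computed in polynomial time for every choice of weights.

Our solution is a system of functional equations for the planar series in $\lambda$. We do not claim a closed form in special functions, and we have not classified the singularities in $\lambda$. Extracting the phase diagram at general $q$ from equ.(6) remains open.
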